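\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Ground states of NLS below energy space]{Polynomial bounds and orbital instability for ground states of the nonlinear Schr\"odinger equation below energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B35}
\keywords{Nonlinear Schr\"odinger equation, ground state, orbital stability, low regularity}

\begin{abstract}
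We study the ground states of the mass-subcritical equation $iu_t+\Delta u=-|u|^pu$ in $H^s(\R^d)$, $0<s<1$. For all dimensions and all subcritical powers, we bound the $H^s$ distance to the ground state cylinder by its initial value times an explicit power of time. This is the estimate proposed by Colliander, Keel, Staffilani, Takaoka and Tao [Commun. Pure Appl. Anal. 2 (2003), 33--50]. Some growth in time is necessary: for $p<\frac4{d+1}$, we prove that ground states are orbitally unstable in each of these spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}\tag{NLS}
\begin{cases}
iu_t+\Delta u=-|u|^pu,\\
u(0,x)=u_0(x)\in H^s(\R^d),
\end{cases}
\end{equation}
with $d\ge1$ and $0<p<\frac4d$. The scaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves solutions and the $\dot H^{s_c}$ norm, where $s_c:=\frac d2-\frac2p<0$, so the problem is mass-subcritical. The flow conserves $\|u\|_{L^2}$ and, for $H^1$ data, the energy
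\[
E(u)=\int_{\R^d}\Bigl[\frac12|\nabla u|^2-\frac1{p+2}|u|^{p+2}\Bigr]dx .
\]
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{p+1}$, which is unique by \cite{Kwong}. Then $e^{it}Q$ solves \eqref{nls}, and the \emph{ground state cylinder}
\[
\Sigma:=\{e^{i\theta}Q(\cdot-x_0):\ \theta\in\R,\ x_0\in\R^d\}
\]
is invariant under the flow.

\subsection{Prior work}

Tsutsumi \cite{Tsutsumi} proved global well-posedness of \eqref{nls} in $L^2$. Orbital stability of $\Sigma$ in $H^1$ is due to Cazenave and Lions \cite{CL} and to Weinstein \cite{W1,W2}, whose argument gives
\begin{equation}\label{weinstein}
\sup_{t\in\R}\dist_{H^1}(u(t),\Sigma)\lesssim\dist_{H^1}(u_0,\Sigma)
\end{equation}
for data close to $\Sigma$.

These proofs use the energy, which may be infinite when $s<1$. Colliander, Keel, Staffilani, Takaoka and Tao began the study of this range with the $I$-method. In \cite{CKSTT1} they showed, for the cubic equation on the line, that any instability in $H^s$ is at most polynomial. That equation is integrable, and its solitons are now known to be stable for all time, in $L^2$ \cite{MP} and in $H^s$, $s>-\frac12$ \cite{KT}.

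For every other mass-subcritical pair $(d,p)$ the nonlinearity is non-algebraic. This case was treated in \cite{CKSTT2}, with a weaker conclusion: if $s>1-\eps(d,p)$ and $\dist_{H^s}(u_0,\Sigma)\le\delta\ll1$, then $u(t)$ remains \emph{bounded} in $H^s$ for $|t|\lesssim\delta^{-c}$. Section~1 of \cite{CKSTT2} leaves three problems open.
\begin{enumerate}
\item Prove $\dist_{H^s}(u(t),\Sigma)\lesssim(1+|t|)^C\dist_{H^s}(u_0,\Sigma)$ for all $t$.
\item Reach every $s>0$. It is suggested there that this may require a restriction on $p$.
\item Prove polynomial growth of the $H^s$ norm of general solutions for $s$ close to $0$.
\end{enumerate}
The obstacle to (1) identified there is the double difference
\begin{equation}\label{double}
I\bigl[F(Q+v)-F(Q)\bigr]-\bigl[F(Q+Iv)-F(Q)\bigr],\qquad F(z):=|z|^pz,
\end{equation}
since $F$ is not twice differentiable for small $p$.

The $I$-method for general powers was developed further in \cite{VZ}. Recently, Ma, Miao, Song and Zheng \cite{MMSZ} replaced the usual multiplier by a geometric average of heat operators. They obtained a commutator estimate valid for every subcritical $s$, and used it to lower the scattering threshold for the defocusing intercritical equation.

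On $\mathbb T^2$, plane waves and finite-gap tori of the cubic equation are known to be strongly unstable in $H^s$, $0<s<1$ \cite{Hani,GHHMP}. We are not aware of a published result deciding whether $\Sigma$ is stable in these spaces for a non-integrable power.

\subsection{Main results}

Set $\nu:=\min\{1,p\}$. Our first theorem answers (1)--(3), with no restriction on $p$ and no smallness assumption.

\begin{theorem}\label{upper}
Let $d\ge1$, $0<p<\frac4d$, $0<s<1$ and $B>0$. There is $C=C(d,p,s,B)$ such that every solution of \eqref{nls} with $u_0\in H^s(\R^d)$ and $\|u_0\|_{L^2}\le B$ satisfies
\begin{equation}\label{main}
\dist_{H^s}(u(t),\Sigma)\le C(1+|t|)^{\frac{1-s}\nu}\dist_{H^s}(u_0,\Sigma),\qquad t\in\R .
\end{equation}
Moreover, for both the focusing and the defocusing equation,
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\le C(1+|t|)^{\frac{1-s}\nu}\|u_0\|_{H^s},\qquad t\in\R .
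\end{equation}
\end{theorem}

In particular, a perturbation of size $\delta$ stays small for $|t|\ll\delta^{-\nu/(1-s)}$. The exponent in \eqref{main} tends to $0$ as $s\to1$, in agreement with \eqref{weinstein}. The second theorem shows that \eqref{weinstein} itself fails below $H^1$.

\begin{theorem}\label{unstable}
Let $d\ge1$, $0<p<\frac4{d+1}$ and $0<s<1$. For all $\delta,\Lambda>0$ there are $u_0\in Q+C_c^\infty(\R^d)$ and $T>0$ such that the solution of \eqref{nls} satisfies
\[
\|u_0-Q\|_{H^s}<\delta,\qquad\dist_{H^s}(u(T),\Sigma)>\Lambda .
\]
\end{theorem}

For $d=1$ the range is $p<2$, and the conclusion is false at $p=2$ by \cite{KT}. The growth in Theorem~\ref{unstable} takes place in radiation far from the soliton, and we prove no rate for it. We do not claim that the exponent in \eqref{main} is sharp. We also leave open stability for all time in $L^2$, and in $H^s$ for the non-integrable powers with $\frac4{d+1}\le p<\frac4d$.

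\subsection{Idea of the proof}

The main tool for Theorem~\ref{upper} comes from \cite{MMSZ}. The heat operator $S_M=e^{\Delta/M^2}$ averages against a probability density. Hence the linear Taylor term drops out of $S_MF(u)-F(S_Mu)$, and the remainders can be summed over dyadic $M$ with geometric weights. A cancellation of this kind also underlies \cite{CET}.

As in \cite{CKSTT1}, we smooth only the perturbation $v=u-Q$, so we must estimate \eqref{double}. The new observation is that a translation of the soliton can be traded for a dilation of the perturbation. If $Q(x-y)=e^\eta Q(x)$, then by homogeneity
\[
F(Q(x-y)+z)-F(Q(x-y))=e^{(p+1)\eta}\bigl[F(Q(x)+e^{-\eta}z)-F(Q(x))\bigr].
\]
Since $\log Q$ has bounded derivatives, \eqref{double} reduces to a single first-order Taylor expansion, where the heat kernel cancellation applies. We also place the geometric weights on the Lyapunov functionals instead of on the operators. This leaves only one-scale commutators, which never have to be differentiated.

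For Theorem~\ref{unstable} we use a resonance in which one quantum of frequency $2n$ and $2n-1$ quanta of frequency $0$ turn into $2n$ quanta of frequency about $\pm\sqrt{2n}$. This multiplies the $\dot H^s$ norm by about $n^{(1-s)/2}$. The coupling is nonzero because $F$ is not a polynomial, but it is very weak. A slow chirp keeps the waves in phase, a mechanism known as autoresonance \cite{Kalyakin}. We realize this dynamics on $\R^d$ by multiphase geometric optics (compare \cite{CDS}) in a Knapp tube. The mass in the tube is small when $p<\frac4{d+1}$.

\subsection*{Organization of the paper}
Section~\ref{prelim} collects the standard facts that we use and proves the commutator estimate. Section~\ref{sec:upper} contains the almost conservation law and the proof of Theorem~\ref{upper}. Theorem~\ref{unstable} is proved in Section~\ref{sec:unstable}.

\section{Preliminaries}\label{prelim}

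In this section and the next, implicit constants may depend on $d,p,s$ and on a bound for the $L^2$ norms involved. We write $\|\cdot\|_a$ for the $L^a(\R^d)$ norm, and
\[
\langle f,g\rangle:=\operatorname{Re}\int f\bar g,\qquad D_yf:=f(\cdot-y)-f,\qquad h\cdot F'(z):=hF_z(z)+\bar hF_{\bar z}(z).
\]
The Taylor remainder is $R(z,h):=F(z+h)-F(z)-h\cdot F'(z)$. We have
\begin{equation}\label{taylor}
|F(z+h)-F(z)|\lesssim(|z|+|h|)^p|h|,\qquad|R(z,h)|\lesssim(|z|+|h|)^{p-\nu}|h|^{1+\nu}.
\end{equation}

Let $r:=p+2$ and $q:=\frac{4r}{dp}$, so that $(q,r)$ is admissible. On $I\times\R^d$ set
\[
Z(I):=L_t^\infty L_x^2\cap L_t^qL_x^r,\qquad Z'(I):=L_t^{q'}L_x^{r'}.
\]
If $\alpha_j\ge0$ and $\sum\alpha_j=p+1$, H\"older's inequality gives
\begin{equation}\label{holder}
\Bigl\|\prod_j|f_j|^{\alpha_j}\Bigr\|_{Z'(I)}\le|I|^{1-\frac{dp}4}\prod_j\|f_j\|_{Z(I)}^{\alpha_j}.
\end{equation}
Since $p<\frac4d$, the Gagliardo--Nirenberg inequalities give
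\begin{equation}\label{GN}
\|f\|_r^r\lesssim\|f\|_2^{r-\frac{dp}2}\|\nabla f\|_2^{\frac{dp}2}\lesssim\|f\|_2^p\|f\|_{H^1}^2,\qquad
\bigl\||f|^{p+1}\bigr\|_r\lesssim\|f\|_2^p\|f\|_{W^{2,r}}.
\end{equation}

\begin{lemma}[Strichartz estimate and $L^2$ theory, \cite{Tsutsumi,Cazenave}]\label{strichartz}
If $iv_t+\Delta v=g_1+g_2$ on $I\ni t_0$, then
\[
\|v\|_{Z(I)}\lesssim\|v(t_0)\|_2+\|g_1\|_{L_t^1L_x^2}+\|g_2\|_{Z'(I)}.
\]
For either sign of the nonlinearity and every $u_0\in L^2$, there is a unique global solution in $C_tL^2_x\cap L^q_{t,\rm loc}L^r_x$. It conserves mass and satisfies $\|u\|_{Z(I)}\le C(\|u_0\|_2)$ whenever $|I|\le1$. If $u_0\in H^s$ with $0<s\le1$, then $u\in C_tH^s_x$.
\end{lemma}

Suppose that $u$ is a solution and that $i\tilde u_t+\Delta\tilde u+F(\tilde u)=e$. Applying Lemma~\ref{strichartz}, \eqref{taylor} and \eqref{holder} on short subintervals gives
\begin{equation}\label{stability}
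\|u-\tilde u\|_{Z(I)}\le C\bigl(\|u(t_0)-\tilde u(t_0)\|_2+\|e\|_{Z'(I)}\bigr),
\end{equation}
where $C$ depends only on $|I|$ and the $Z(I)$ norms of $u$ and $\tilde u$.

The ground state decays exponentially and solves $\Delta Q=(1-Q^p)Q$. By the Harnack inequality and interior Schauder estimates, $|\nabla^jQ|\lesssim_jQ$ for all $j$. In particular,
\begin{equation}\label{logQ}
|\nabla\log Q|+|\nabla^2\log Q|\lesssim1 .
\end{equation}
For $\varphi,\varphi'\in\Sigma$ with parameters $(\theta,x_0)$ and $(\theta',x_0')$, both $\|\varphi-\varphi'\|_2$ and $\|\varphi-\varphi'\|_{H^3}$ are comparable to $\min\{1,|e^{i\theta}-e^{i\theta'}|+|x_0-x_0'|\}$. Hence
\begin{equation}\label{equiv}
\|\varphi-\varphi'\|_{H^3}\sim\|\varphi-\varphi'\|_2 .
\end{equation}

Let $\cL_0(w):=E(w)+\frac12\|w\|_2^2$, so that $\cL_0'=0$ on $\Sigma$. We use two classical facts.
\begin{itemize}
\item[(a)] \cite{CL,Kwong} If $\|w_n\|_2\to\|Q\|_2$ and $\limsup E(w_n)\le E(Q)$, then $\dist_{H^1}(w_n,\Sigma)\to0$.
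\item[(b)] \cite{W1,W2,Kwong} There are $c,C>0$ such that
\[
\langle\cL_0''(Q)f,f\rangle\ge c\|f\|_{H^1}^2-C\bigl(\langle f,Q\rangle^2+\langle f,iQ\rangle^2+|\langle f,\nabla Q\rangle|^2\bigr).
\]
\end{itemize}

\begin{lemma}[Coercivity]\label{coercive}
For every $B'>0$ there is $A>0$ such that
\[
\cL(w):=\cL_0(w)-\cL_0(Q)+A\bigl(\|w\|_2^2-\|Q\|_2^2\bigr)^2
\]
satisfies, for all $w\in H^1$ with $\|w\|_2\le B'$ and all $\varphi\in\Sigma$,
\begin{equation}\label{coer}
\cL(w)\sim\dist_{H^1}(w,\Sigma)^2,\qquad
\|\cL'(w)\|_{H^{-1}}\lesssim\|w-\varphi\|_{H^1}+\|w-\varphi\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $w=\varphi+f$. Then
\begin{equation}\label{Lprime}
\cL'(w)=(1-\Delta)f-\bigl[F(\varphi+f)-F(\varphi)\bigr]+4A\bigl(\|w\|_2^2-\|Q\|_2^2\bigr)w .
\end{equation}
By \eqref{taylor} and \eqref{GN}, the bracket has $L^{r'}$ norm $\lesssim\|f\|_r+\|f\|_r^r\lesssim\|f\|_{H^1}+\|f\|_{H^1}^2$. This gives the bound for $\cL'$. Similarly, Taylor's formula gives $\cL(w)\lesssim\|f\|_{H^1}^2+\|f\|_r^r\lesssim\|f\|_{H^1}^2$.

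For the lower bound, first let $w$ be close to $\Sigma$, and take $\varphi$ nearest to $w$ in $L^2$. Then $f$ is orthogonal to $i\varphi$ and $\nabla\varphi$, and $\|f\|_{H^1}\sim\dist_{H^1}(w,\Sigma)$ by \eqref{equiv}. Since $\|w\|_2^2-\|Q\|_2^2=2\langle f,\varphi\rangle+\|f\|_2^2$, fact (b) gives the lower bound for some $A_0$ in a neighborhood $\dist_{H^1}(w,\Sigma)\le\rho_0$. It then holds there for all $A\ge A_0$.

Outside this neighborhood, (a) provides $c_0>0$ such that $\cL_0(w)\ge\cL_0(Q)+c_0$ whenever $|\|w\|_2^2-\|Q\|_2^2|\le c_0$. Also $\cL_0(w)\ge\frac14\|w\|_{H^1}^2-C$ by \eqref{GN}. So for large $A$ we have both $\cL(w)\ge c_0$ and $\cL(w)\ge\frac14\|w\|_{H^1}^2-C'$ there, which completes the proof.
\end{proof}

\subsection{Heat operators and nonlinear commutator estimates}

Throughout, $M\ge N\ge1$ are dyadic. The operator $S_M=e^{\Delta/M^2}$ is convolution with the even Gaussian $K_M(y)=M^dK_1(My)$, which has integral one. Thus
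\begin{equation}\label{moments}
\int|\partial^\alpha K_M(y)|\,e^{C|y|}|y|^\beta\,dy\lesssim_{\alpha,\beta,C}M^{|\alpha|-\beta},\qquad\beta\ge0 .
\end{equation}
We measure perturbations in the norm
\[
\|f\|_{H^s_N}:=\bigl\|\min\{\langle\xi\rangle,N^{1-s}\langle\xi\rangle^s\}\hat f\bigr\|_2 .
\]
Comparing symbols gives, for $0<s<1$,
\begin{gather}
\|f\|_{H^s_N}^2\sim\sum_{M\ge N}(N/M)^{2-2s}\|S_Mf\|_{H^1}^2,\label{square}\\
\|(1-S_M)f\|_2\lesssim N^{-1}\|f\|_{H^s_N},\qquad\|(1-S_M)f\|_{H^1}\lesssim M^{-2}\|f\|_{H^3},\label{tail}\\
\|D_yf\|_2\lesssim(M^{-1}+|y|)(M/N)^{1-s}\|f\|_{H^s_N}.\label{shift}
\end{gather}

Define
\[
G(x,z):=F(Q(x)+z)-F(Q(x)),\qquad\eta=\eta(x,y):=\log\frac{Q(x-y)}{Q(x)}.
\]
Since $F$ is homogeneous of degree $p+1$,
\begin{equation}\label{homog}
G(x-y,z)=e^{(p+1)\eta}G(x,e^{-\eta}z).
\end{equation}
By \eqref{logQ}, $|\eta|\lesssim|y|$ and $|\eta+y\cdot\nabla\log Q(x)|\lesssim|y|^2$. A first consequence of \eqref{homog} and \eqref{taylor} is
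\begin{equation}\label{lipschitz}
|G(x-y,z')-G(x,z)|\lesssim(Q(x)+|z|+|z'|)^p\bigl(|z'-z|+|y||z'|\bigr),\qquad|y|\le1 .
\end{equation}

\begin{lemma}[Nonlinear commutator]\label{commutator}
Let $|I|\le1$ and $\varphi\in C(I;\Sigma)$. Suppose that $\|v\|_{Z(I)}\lesssim1$ and that, for some $\beta>0$,
\begin{equation}\label{beta}
\|v\|_{Z(I)}\lesssim\beta,\qquad\|D_yv\|_{Z(I)}\lesssim\beta(M^{-1}+|y|)\quad\text{for all }y\in\R^d .
\end{equation}
Then
\begin{equation}\label{smooth}
\|S_Mv\|_{L_t^\infty H^1_x}\lesssim\beta,\qquad\|S_Mv\|_{L_t^qW_x^{2,r}}\lesssim M\beta ,
\end{equation}
and $\cC_M:=S_M[F(\varphi+v)-F(\varphi)]-[F(\varphi+S_Mv)-F(\varphi)]$ satisfies
\begin{equation}\label{comm}
\|\cC_M\|_{Z'(I)}\lesssim\beta M^{-2}+(\beta/M)^{1+\nu}.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\ne0$ we have $\partial^\alpha S_Mv=\int\partial^\alpha K_M(y)D_yv\,dy$. So \eqref{smooth} follows from \eqref{beta} and \eqref{moments}.

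\medskip\noindent\textbf{Step 1: A pointwise bound.} Fix $t$. By symmetry we may assume $\varphi(t)=Q$. Put
\[
z:=S_Mv(x),\qquad z_y:=v(x-y),\qquad h_y:=z_y-z,\qquad\tilde h_y:=e^{-\eta}z_y-z .
\]
Then $\cC_M(x)=\int K_M(y)G(x-y,z_y)\,dy-G(x,z)$. By \eqref{homog},
\[
G(x-y,z_y)=e^{(p+1)\eta}\bigl[G(x,z)+\tilde h_y\cdot F'(Q+z)+R(Q+z,\tilde h_y)\bigr],
\]
where $Q=Q(x)$. Moreover,
\[
e^{(p+1)\eta}\tilde h_y=h_y+(e^{p\eta}-1)h_y+(e^{p\eta}-e^{(p+1)\eta})z .
\]
The first term on the right cancels on averaging, because $\int K_M(y)h_y\,dy=0$. With $c_a(x):=\int K_M(y)(e^{a\eta}-1)\,dy$, we obtain
\begin{align*}
\cC_M={}&c_{p+1}G(x,z)+(c_p-c_{p+1})\,z\cdot F'(Q+z)\\
&+\int K_M(y)\Bigl[(e^{p\eta}-1)\,h_y\cdot F'(Q+z)+e^{(p+1)\eta}R(Q+z,\tilde h_y)\Bigr]dy .
\end{align*}
Since $K_M$ is even, the term of $e^{a\eta}-1$ that is linear in $y$ integrates to zero. Hence $|c_p|+|c_{p+1}|\lesssim M^{-2}$. Also $|\tilde h_y|\lesssim|h_y|+e^{C|y|}|y||z_y|$. Writing $W_y:=Q+|z|+|z_y|$ and using \eqref{taylor}, we get
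\begin{equation}\label{pointwise}
|\cC_M|\lesssim\int K_M(y)e^{C|y|}\Bigl[W_y^p\bigl(M^{-2}|z|+|y||h_y|\bigr)+W_y^{p-\nu}\bigl(|h_y|+|y||z_y|\bigr)^{1+\nu}\Bigr]dy .
\end{equation}

\noindent\textbf{Step 2: Integration.} We have $h_y=D_yv-\int K_M(y')D_{y'}v\,dy'$. So \eqref{beta} gives
\[
\|h_y\|_{Z(I)}\lesssim\beta(M^{-1}+|y|),\qquad\|z\|_{Z(I)}+\|z_y\|_{Z(I)}\lesssim\beta ,
\]
while $\|W_y\|_{Z(I)}\lesssim1$. Each term in \eqref{pointwise} has total degree $p+1$. Now \eqref{comm} follows from Minkowski's inequality, \eqref{holder} and \eqref{moments}.
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{sec:upper}

\subsection{The polynomial bound}

Fix $\cL$ as in Lemma~\ref{coercive} with $B'=B+2\|Q\|_2$. We call $\varphi\in\Sigma$ \emph{adapted} to $f$ if $\|f-\varphi\|_2\le2\dist_{L^2}(f,\Sigma)$. In that case \eqref{equiv} gives
\begin{equation}\label{adapted}
\|\varphi-\varphi'\|_{H^3}\lesssim\|\varphi-\varphi'\|_2\le3\|f-\varphi'\|_2\qquad\text{for all }\varphi'\in\Sigma .
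\end{equation}
The modified Lyapunov functional is
\[
\cE_N(f,\varphi):=\sum_{M\ge N}(N/M)^{2-2s}\,\cL\bigl(\varphi+S_M(f-\varphi)\bigr).
\]

\begin{proposition}\label{almost}
There is $N_0=N_0(d,p,s,B)$ such that the following hold for $N\ge N_0$.

\noindent $(i)$ If $f\in H^s$, $\|f\|_2\le B$ and $\varphi$ is adapted to $f$, then $\cE_N(f,\varphi)\sim\|f-\varphi\|_{H^s_N}^2$.

\noindent $(ii)$ Let $u$ be an $H^s$ solution with $\|u\|_2\le B$, let $|t_1-t_0|\le1$, and let $\varphi_j$ be adapted to $u(t_j)$. With $\rho:=\|u(t_0)-\varphi_0\|_{H^s_N}$,
\[
\bigl|\cE_N(u(t_1),\varphi_1)-\cE_N(u(t_0),\varphi_0)\bigr|\lesssim\rho^2\bigl[N^{-1}+(\rho/N)^\nu\bigr].
\]
\end{proposition}

We first deduce \eqref{main}. Let $\delta:=\dist_{H^s}(u_0,\Sigma)$, which we may assume positive, and let $T:=1+|t|$. For a large constant $C_1$, choose the dyadic number $N$ with
\[
C_1\bigl[T+(\delta T^{1/\nu})^{1/s}\bigr]\le N<2C_1\bigl[T+(\delta T^{1/\nu})^{1/s}\bigr].
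\]
Then
\begin{equation}\label{choice}
T\bigl[N^{-1}+(\delta N^{-s})^\nu\bigr]\le C_1^{-1}+C_1^{-s\nu}.
\end{equation}
Go from $t_0=0$ to $t$ in at most $T$ steps $t_j\to t_{j+1}$ of length at most one. Take $\varphi_j$ adapted to $u(t_j)$, and put $e_j:=\cE_N(u(t_j),\varphi_j)$.

By \eqref{adapted}, $\|u_0-\varphi_0\|_{H^s}\lesssim\delta$, so $e_0\lesssim\delta^2N^{2-2s}$. As long as $e_j\le2e_0$, Proposition~\ref{almost} gives
\[
|e_{j+1}-e_j|\lesssim e_0\bigl[N^{-1}+(\delta N^{-s})^\nu\bigr].
\]
By \eqref{choice} and induction, $e_j\le2e_0$ for all $j$ if $C_1$ is large. Hence there is $\varphi\in\Sigma$ such that $v:=u(t)-\varphi$ satisfies
\[
\|v\|_{H^s_N}\lesssim Y:=\delta N^{1-s}.
\]

The part of $v$ with $\langle\xi\rangle>N$ therefore has $H^s$ norm $\lesssim\delta$. The remaining part has $H^1$ norm $\lesssim Y$ and $L^2$ norm $\lesssim1$. By interpolation,
\[
\|v\|_{H^s}\lesssim\delta+\min\{Y,Y^s\}.
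\]
Let $Y_0:=\delta T^{(1-s)/\nu}$. Our choice of $N$ gives $Y\lesssim Y_0+Y_0^{1/s}$. Thus $Y\lesssim Y_0$ if $Y_0\le1$, and $Y^s\lesssim Y_0$ otherwise. In both cases $\|v\|_{H^s}\lesssim Y_0$, which is \eqref{main}.

\subsection{Proof of Proposition~\ref{almost}}

For $(i)$, put $v=f-\varphi$ and $w_M=\varphi+S_Mv$. The upper bound follows from \eqref{coer} and \eqref{square}. For the lower bound, choose $\varphi_M\in\Sigma$ with $\|w_M-\varphi_M\|_{H^1}\lesssim\cL(w_M)^{1/2}$. Since $f-\varphi_M=(w_M-\varphi_M)+(1-S_M)v$, estimates \eqref{adapted} and \eqref{tail} give
\[
\|S_Mv\|_{H^1}\le\|w_M-\varphi_M\|_{H^1}+\|\varphi_M-\varphi\|_{H^1}\lesssim\cL(w_M)^{1/2}+N^{-1}\|v\|_{H^s_N}.
\]
Now square, sum as in \eqref{square}, and absorb the last term for $N\ge N_0$.

For $(ii)$, let $I$ be the interval between $t_0$ and $t_1$, and set
\[
\varphi(t):=e^{i(t-t_0)}\varphi_0,\quad v:=u-\varphi,\quad w_M:=\varphi+S_Mv,\quad\beta_M:=(M/N)^{1-s}\rho .
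\]

\noindent\textbf{Step 1: Bounds for the perturbation.} By \eqref{stability},
\begin{equation}\label{vbound}
\|v\|_{Z(I)}\lesssim\|v(t_0)\|_2\lesssim\min\{1,\rho\}.
\end{equation}
Apply $D_y$ to the equation $iv_t+\Delta v=-[F(\varphi+v)-F(\varphi)]$. For $|y|\le1$ and $I'\subset I$ containing a time $t'$, Lemma~\ref{strichartz}, \eqref{lipschitz} and \eqref{holder} give
\[
\|D_yv\|_{Z(I')}\lesssim\|D_yv(t')\|_2+|I'|^{1-\frac{dp}4}\bigl(\|D_yv\|_{Z(I')}+|y|\|v\|_{Z(I')}\bigr).
\]
Iterating over $O(1)$ short intervals and using \eqref{shift}, we obtain
\[
\|D_yv\|_{Z(I)}\lesssim\|D_yv(t_0)\|_2+|y|\rho\lesssim\beta_M(M^{-1}+|y|).
\]
For $|y|>1$ the final bound follows from \eqref{vbound}. So Lemma~\ref{commutator} applies with $\beta=\beta_M$.

\medskip\noindent\textbf{Step 2: The increment at one scale.} The function $w_M$ solves
\[
\partial_tw_M=i\bigl(\Delta w_M+F(w_M)\bigr)+i\cC_M .
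\]
It is absolutely continuous in time with values in $H^1$, and smooth in $x$. The first term on the right preserves both mass and energy, so
\[
\frac d{dt}\cL(w_M)=\langle\cL'(w_M),i\cC_M\rangle .
\]
We use \eqref{Lprime} with $f=S_Mv$. Since $|F(\varphi+f)-F(\varphi)|\lesssim|f|+|f|^{p+1}$, the second estimate in \eqref{GN}, \eqref{smooth} and \eqref{vbound} yield
\[
\|\cL'(w_M)\|_{L_t^qL_x^r}\lesssim\|S_Mv\|_{L_t^qW_x^{2,r}}+\|v\|_{L_t^\infty L_x^2}\lesssim M\beta_M .
\]
Together with \eqref{comm}, this gives
\begin{equation}\label{onescale}
|\cL(w_M(t_1))-\cL(w_M(t_0))|\lesssim\beta_M^2\bigl[M^{-1}+(\beta_M/M)^\nu\bigr].
\end{equation}

\noindent\textbf{Step 3: Changing the soliton.} Replacing $\varphi(t_1)$ by $\varphi_1$ changes $w_M(t_1)$ by $g=(1-S_M)(\varphi_1-\varphi(t_1))$. By \eqref{tail}, \eqref{adapted} and \eqref{vbound},
\[
\|g\|_{H^1}\lesssim M^{-2}\min\{1,\rho\}.
\]
By \eqref{smooth}, the segment from $w_M(t_1)$ to $w_M(t_1)+g$ stays within $O(\beta_M)$ of $\varphi(t_1)$ in $H^1$. So \eqref{coer} shows that $\cL$ changes by
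\[
O\bigl((\beta_M+\beta_M^2)M^{-2}\min\{1,\rho\}\bigr)=O(\beta_M^2M^{-2}).
\]
Add this to \eqref{onescale}, multiply by $(N/M)^{2-2s}$ and sum. The total is at most a constant times
\[
\rho^2\sum_{M\ge N}\bigl[M^{-1}+(N/M)^{s\nu}(\rho/N)^\nu\bigr]\lesssim\rho^2\bigl[N^{-1}+(\rho/N)^\nu\bigr].
\]
This proves Proposition~\ref{almost}.

\subsection{Growth of the $H^s$ norm}

To prove \eqref{growth}, repeat the argument with $\Sigma$ replaced by $\{0\}$, $Q$ and $\eta$ replaced by $0$, and $\cL(w):=E_\pm(w)+A\|w\|_2^2$. Here $E_\pm$ is the energy for the chosen sign. By \eqref{GN}, for large $A$ we have $\cL(w)\sim\|w\|_{H^1}^2$ on bounded sets of $L^2$. Identity \eqref{homog} becomes trivial, so Lemma~\ref{commutator} still holds. Part $(i)$ of Proposition~\ref{almost} is now \eqref{square}, Steps 1 and 2 are unchanged, and Step 3 is not needed. The same iteration, with $\delta=\|u_0\|_{H^s}$, gives \eqref{growth}. \qed

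\section{Proof of Theorem~\ref{unstable}}\label{sec:unstable}

\subsection{Orbital instability}

Throughout this section $0<p<\frac4{d+1}$, so in particular $p<2$. The theorem follows from a norm inflation statement for small solutions.

\begin{proposition}\label{inflation}
Let $0<s<1$. For all $\delta_1,\Lambda_1>0$ there are a solution $w$ of \eqref{nls} with $w(0)\in C_c^\infty$ and a time $T>0$ such that
\[
0<\|w(0)\|_{H^s}\le\delta_1,\qquad\|w(T)\|_{H^s}\ge\Lambda_1\|w(0)\|_{H^s}.
\]
\end{proposition}

Assume this for now, and take $\delta_1=\delta/4$. Choose an integer $P$ with $\delta/4\le\sqrt P\|w(0)\|_{H^s}\le\delta/2$. For $L>0$, set
\[
\tilde u(t,x):=e^{it}Q(x)+\sum_{j=1}^Pw(t,x-jL\mathbf e_1),
\]
and let $u$ be the solution with $u(0)=\tilde u(0)$. As $L\to\infty$, the translates become orthogonal in $H^s$. Thus $\|u(0)-Q\|_{H^s}<\delta$ for large $L$.

Denote the summands of $\tilde u$ by $f_j$. Each is a solution, so the error in the equation for $\tilde u$ is $O_P(\sum_{i\ne j}|f_i||f_j|^p)$. It tends to zero in $Z'([0,T])$, by \eqref{holder} and approximation of $Q$ and $w$ by compactly supported functions. Hence $\|u(T)-\tilde u(T)\|_2\to0$ by \eqref{stability}. Apply the bounded multiplier $\min\{\langle\xi\rangle^s,H\}$, let $L\to\infty$, and then let $H\to\infty$. This gives
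\[
\liminf_{L\to\infty}\|u(T)\|_{H^s}\ge\sqrt P\|w(T)\|_{H^s}\ge\Lambda_1\delta/4 .
\]
Choosing $\Lambda_1$ with $\Lambda_1\delta/4>\Lambda+\|Q\|_{H^s}$ proves Theorem~\ref{unstable}.

\subsection{The four-wave system}

Fix an even integer $n\ge2$. Then $2n-1\equiv3\pmod4$, so $\varrho:=\sqrt{2n-1}$ is irrational. Define
\begin{gather*}
(k_0,k_1,k_2,k_3):=(0,\,1+\varrho,\,1-\varrho,\,2n),\qquad\ell:=(1-2n,\,n,\,n,\,-1),\\
\mathbf m_0:=(0,0),\quad\mathbf m_1:=(1,0),\quad\mathbf m_2:=(0,1),\quad\mathbf m_3:=(n,n).
\end{gather*}
We have the resonance relations $\sum\ell_j=\sum\ell_jk_j=\sum\ell_jk_j^2=0$. For $m=(m_1,m_2)\in\Z^2$, write $m_\pm=m_1\pm m_2$ and set
\begin{align*}
\Omega_m:={}&(m_1k_1+m_2k_2)^2-m_1k_1^2-m_2k_2^2\\
={}&m_+^2+(2n-1)m_-^2-2nm_++2\varrho\,m_-(m_+-1).
\end{align*}
If $\Omega_m=0$, then $m_-=0$ or $m_+=1$, and $m$ must be one of the four vectors $\mathbf m_j$. Otherwise the product of $\Omega_m$ with its conjugate in $\Z[\varrho]$ is a nonzero integer. Therefore
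\begin{equation}\label{divisor}
|\Omega_m|\gtrsim_n\langle m\rangle^{-2}\qquad\text{for }m\notin\{\mathbf m_0,\dots,\mathbf m_3\}.
\end{equation}

Let $\varkappa:=1+\frac p2\in(1,2)$. For $a\in\mathbb C^4$ and $\theta\in(\R/2\pi\Z)^2$, put
\[
U_a(\theta):=\sum_{j=0}^3a_je^{i\mathbf m_j\cdot\theta},\qquad\cH(a):=\frac1{4\pi^2\varkappa}\int|U_a|^{2\varkappa}\,d\theta .
\]
Then $\partial_{\bar a_j}\cH$ is the Fourier coefficient of $F(U_a)$ at $\mathbf m_j$. For $g\in[0,1]$ and $\gamma>0$, consider the system
\begin{equation}\label{ode}
i\frac{da_j}{d\tau}-\gamma\tau\mathbf 1_{j=3}\,a_j+g\,\partial_{\bar a_j}\cH(a)=0,\qquad0\le j\le3 .
\end{equation}
The function $\cH$ is invariant under phase rotation of $U_a$ and translation in $\theta$. So it depends only on the actions $I_j:=|a_j|^2$ and the angle $\Phi:=\sum\ell_j\arg a_j$. It is even in $\Phi$, since $U_{\bar a}(\theta)=\overline{U_a(-\theta)}$. The same invariances show that \eqref{ode} conserves
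\begin{equation}\label{conserved}
I_0+I_1+I_2+I_3,\qquad I_1+nI_3,\qquad I_2+nI_3 .
\end{equation}

\begin{lemma}\label{transfer}
There are $b\in(0,\frac1{100n}]$, $\gamma>0$, an interval $[\tau_0,\tau_1]$, and a solution of \eqref{ode} with $g=1$ such that $\sum I_j=1$ and
\[
I_1(\tau_0)=I_2(\tau_0)=b,\qquad I_3(\tau_0)=(2-\tfrac1n)b,\qquad I_1(\tau_1)\ge\tfrac12nb .
\]
\end{lemma}

\begin{proof}
We parametrize the relevant level set of \eqref{conserved} by
\[
I_1=I_2=nbJ,\qquad I_3=b(2-J),\qquad I_0=1-\sigma,\qquad\sigma:=2b+(2n-1)bJ,
\]
with $\frac1{2n}\le J\le\frac32$. In terms of $h(J,\Phi):=\cH/b$, the system reduces to
\begin{equation}\label{reduced}
\dot J=-h_\Phi,\qquad\dot\Phi=h_J+\gamma\tau .
\end{equation}
We must move $J$ from $\frac1n$ to about $1$.

\medskip\noindent\textbf{Step 1: An elliptic branch.} For small $b$, write $U_a=a_0(1+\zeta)$ and expand
\[
|U_a|^{2\varkappa}=I_0^\varkappa\sum_{\alpha,\beta\ge0}\binom\varkappa\alpha\binom\varkappa\beta\zeta^\alpha\bar\zeta^\beta .
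\]
The integer relations among $\mathbf m_1,\mathbf m_2,\mathbf m_3$ are generated by $n\mathbf m_1+n\mathbf m_2=\mathbf m_3$, which has degree $2n+1\ge5$. Averaging in $\theta$ therefore gives
\[
\varkappa\cH=I_0^\varkappa+\varkappa^2I_0^{\varkappa-1}\sigma+\binom\varkappa2^2I_0^{\varkappa-2}\Bigl(2\sigma^2-\sum_{j=1}^3I_j^2\Bigr)+O(b^{5/2}).
\]
The part of $\varkappa\cH$ that depends on $\Phi$ is
\[
2\varkappa\binom\varkappa{2n}\binom{2n}nI_0^{\varkappa-n-\frac12}I_1^nI_3^{1/2}\cos\Phi+O(b^{n+1}).
\]
Both error terms can be differentiated in $(J,\Phi)$, with constants depending on $n$. The first expansion yields
\[
\frac{\cH_{JJ}}{(\varkappa-1)b^2}=-(2\varkappa-1)(2n-1)^2+\frac{\varkappa(\varkappa-1)}2(6n^2-8n+1)+O(b^{1/2}).
\]
This is negative for small $b$, because $6n^2-8n+1\le\frac32(2n-1)^2$ and $\varkappa(\varkappa-1)<2\varkappa-1$. Since $\varkappa$ is not an integer, $\binom\varkappa{2n}\ne0$. Thus we can fix a small $b$ and $\Phi_*\in\{0,\pi\}$ so that
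\[
h_{JJ}<0,\qquad h_{\Phi\Phi}<0,\qquad h_\Phi=h_{J\Phi}=0\qquad\text{on }[\tfrac1{2n},\tfrac32]\times\{\Phi_*\}.
\]
The last two identities follow from evenness in $\Phi$.

\medskip\noindent\textbf{Step 2: Following the branch.} Define the increasing function $J_*(\omega)$ by $h_J(J_*(\omega),\Phi_*)=-\omega$. Let $J_*(\omega_0)=\frac1n$, $J_*(\omega_1)=1$ and $\tau_i:=\omega_i/\gamma$. The curve
\[
\tilde x(\tau):=\Bigl(J_*(\gamma\tau),\ \Phi_*-\frac{\gamma J_*'(\gamma\tau)}{h_{\Phi\Phi}(J_*(\gamma\tau),\Phi_*)}\Bigr)
\]
solves \eqref{reduced} up to $O(\gamma^2)$, and $\dot{\tilde x}=O(\gamma)$. Let $x(\tau)$ be the exact solution with $x(\tau_0)=\tilde x(\tau_0)$. Put $e:=x-\tilde x$ and
\[
V:=-\bigl[h(x)-h(\tilde x)-\nabla h(\tilde x)\cdot e\bigr].
\]
By Step 1, $V\sim|e|^2$ while $e$ and $\gamma$ are small. With $\xi:=\nabla h(x)-\nabla h(\tilde x)$, we compute
\[
-\dot V=\xi\cdot\dot e+\bigl(\xi-\nabla^2h(\tilde x)e\bigr)\cdot\dot{\tilde x}.
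\]
By \eqref{reduced}, $\dot e$ equals $\xi$ rotated by a right angle, plus $O(\gamma^2)$. Hence $|\dot V|\lesssim\gamma^2V^{1/2}+\gamma V$. Since $\tau_1-\tau_0=O(\gamma^{-1})$, Gronwall's inequality and continuity give $|e|\lesssim\gamma$ on $[\tau_0,\tau_1]$. So $J(\tau_1)=1+O(\gamma)\ge\frac12$ for small $\gamma$.
\end{proof}

Let $a(\tau;g)$ be the solution of \eqref{ode} with this initial datum at $\tau_0$ and with arbitrary $g\in[0,1]$. By \eqref{conserved}, $I_1,I_2\le2nb$ and $I_3\le2b$. Since $nb\le\frac1{100}$, it follows that
\begin{equation}\label{nonzero}
\tfrac12\le|U_{a(\tau;g)}(\theta)|\le2 .
\end{equation}
In particular, $a(\tau;g)$ exists on all of $[\tau_0,\tau_1]$ and is smooth in $(\tau,g)$.

\subsection{Proof of Proposition~\ref{inflation}}

Fix $n,b,\gamma$ as above, and let $\eps\to0$. In Steps 1--3, constants may depend on everything except $\eps$. Since $p<\frac4{d+1}$, we can fix $0<\kappa\le\frac15$ so that, with $\mu:=\eps^\kappa$,
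\[
\cV:=\eps^{\frac2p-\frac{d+1}2}\mu^{-d}\longrightarrow0 .
\]
Write $x=(x_1,x')$ and introduce the slow variables
\[
\tau:=\eps t,\qquad X:=(\mu\eps x_1,\ \mu\eps^{1/2}x').
\]
We work in the region $\tau_0\le\tau\le\tau_1$, $|X|\le2/\mu$, where $|\eps x_1|\le2\mu^{-2}$.

\medskip\noindent\textbf{Step 1: The phases.} The $k_j$ are distinct and the $\ell_j$ are nonzero. So we can choose real $\gamma_j$ with
\[
\sum\ell_j\gamma_j=\sum\ell_j\gamma_jk_j=0,\qquad8\sum\ell_j\gamma_jk_j^2=\gamma .
\]
Define
\[
\psi_j:=k_jx_1-k_j^2t+\gamma_j\eps^2(x_1-2k_jt)^2 .
\]
Then $\sum\ell_j\psi_j=\gamma\tau^2/2$ and
\[
\partial_t\psi_j+(\partial_{x_1}\psi_j)^2=4\gamma_j^2\eps^4(x_1-2k_jt)^2=O(\eps^2\mu^{-4})=O(\eps\mu).
\]
Put $\Theta:=(\psi_1-\psi_0,\psi_2-\psi_0)$ and $\Psi_m:=\psi_0+m\cdot\Theta$. Thus $\Psi_{\mathbf m_j}=\psi_j$ for $j\le2$, while $\Psi_{\mathbf m_3}=\psi_3+\gamma\tau^2/2$. It follows that
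\begin{equation}\label{eikonal}
\partial_t\Psi_m+(\partial_{x_1}\Psi_m)^2=
\begin{cases}
\eps\gamma\tau\mathbf 1_{j=3}+O(\eps\mu),&m=\mathbf m_j,\\
\Omega_m+O(\mu\langle m\rangle^2),&\text{otherwise}.
\end{cases}
\end{equation}
The error terms obey the same bounds after differentiation in $(\tau,X)$.

\medskip\noindent\textbf{Step 2: An approximate solution.} Take a smooth $\chi$ with $0<\chi\le1$, equal to $1$ for $|X|\le1$ and to $e^{-|X|}$ for $|X|\ge2$. Then $|\partial^\alpha\chi|\lesssim_\alpha\chi$. We look for a solution of the form
\[
\eps^{1/p}\chi(X)e^{i\psi_0}\,\cU(\tau,X,\Theta),\qquad\cU(\tau,X,\theta)=\sum_{m\in\Z^2}\cU_m(\tau,X)e^{im\cdot\theta}.
\]
Substituting into $iw_t+\Delta w+F(w)$ and using \eqref{eikonal} gives $\eps^{1/p}\chi\sum_me_me^{i\Psi_m}$, where
\begin{align}
e_m&=\eps\bigl[i\partial_\tau\cU_m-\gamma\tau\mathbf 1_{j=3}\,\cU_m+\chi^pF(\cU)_m+\mu\mathcal R_m\cU_m\bigr]&&\text{if }m=\mathbf m_j,\label{res}\\
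e_m&=-\Omega_m\cU_m+\mu\bigl[\mathcal R_m\cU_m+(\eps/\mu)\chi^pF(\cU)_m\bigr]&&\text{otherwise}.\label{nonres}
\end{align}
Here $\mathcal R_m$ is a linear differential operator of order at most two in $(\tau,X)$. Its coefficients and all their derivatives are $O(\langle m\rangle^2)$, uniformly in $\eps$. To see this, note that each $x_1$ derivative of an amplitude produces the factor $\eps\mu$, and that $\Delta_{x'}=\eps\mu^2\Delta_{X'}$.

We take $\cU=\sum_{i=0}^l\mu^i\cU^{(i)}$ and match powers of $\mu$, treating $\mathcal R_m$ and $\eps/\mu$ as bounded coefficients. At order zero we choose
\[
\cU^{(0)}:=U_{a(\tau;\chi(X)^p)}(\theta),
\]
which solves the leading equations by \eqref{ode}. By \eqref{nonzero}, $F$ is smooth near the range of $\cU^{(0)}$, so $F(\cU)$ has a Taylor expansion in $\mu$.

At order $i\ge1$, equation \eqref{nonres} determines the nonresonant coefficients of $\cU^{(i)}$ from the earlier terms. By \eqref{divisor}, division by $\Omega_m$ costs only finitely many derivatives in $\theta$. Equation \eqref{res} is then a real-linear system of ordinary differential equations in $\tau$ for the four resonant coefficients, with $X$ as a parameter. We solve it with zero data at $\tau_0$. By induction, each $\cU^{(i)}$ is smooth, with all derivatives bounded uniformly in $\eps$. Moreover $\sum_m|e_m|=O(\mu^{l+1})$.

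Finally, multiply by $\chi_0(\mu X)$, where $\chi_0$ is a smooth cutoff to the ball of radius $2$ that equals one on the unit ball. Call the result $\tilde w$. The cutoff only acts where $\chi\le e^{-1/\mu}$. So, for $l$ large enough and $t$ between $t_0:=\tau_0/\eps$ and $t_1:=\tau_1/\eps$,
\begin{equation}\label{residual}
\|\tilde w(t)\|_\infty^p\lesssim\eps,\qquad\|i\tilde w_t+\Delta\tilde w+F(\tilde w)\|_2\lesssim\eps^{2+\frac1p}.
\end{equation}

\noindent\textbf{Step 3: The exact solution.} Let $w$ solve \eqref{nls} with $w(t_0)=\tilde w(t_0)\in C_c^\infty$, and put $z:=w-\tilde w$. Then $|F(w)-F(\tilde w)|\lesssim\eps|z|+|z|^{p+1}$. Consider an interval $I\subset[t_0,t_1]$ of length at most one, starting at a time $t'$ with $\|z(t')\|_2\le\eps^{1/p}$. By Lemma~\ref{strichartz}, \eqref{holder}, \eqref{residual} and a continuity argument,
\[
\|z\|_{Z(I)}\lesssim\|z(t')\|_2+\eps^{2+\frac1p}.
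\]
In particular $\|z\|_{Z(I)}^p\lesssim\eps$. Duhamel's formula now gives
\[
\sup_{t\in I}\|z(t)\|_2\le(1+C\eps)\|z(t')\|_2+C\eps^{2+\frac1p}.
\]
Iterating over $O(\eps^{-1})$ intervals, we obtain
\begin{equation}\label{close}
\sup_{t_0\le t\le t_1}\|z(t)\|_2\lesssim\eps^{1+\frac1p}=o(\cV^{1/2}).
\end{equation}

\noindent\textbf{Step 4: The norms.} From now on, implicit constants depend only on $d$ and $s$, and $\eps$ is small in terms of all the other parameters. Up to $o(\cV^{1/2})$ in $H^1$, the function $\tilde w(t)$ is the sum of the four waves
\[
f_j:=\eps^{1/p}\chi_0(\mu X)\chi(X)\,a_j(\tau;\chi^p)\,e^{i\Psi_{\mathbf m_j}}.
\]
They satisfy
\[
\|f_j\|_2^2=\cV\Bigl(\int\chi^2|a_j(\tau;\chi^p)|^2\,dX+o(1)\Bigr),\qquad\|(\nabla-ik_j\mathbf e_1)f_j\|_2=o(\cV^{1/2}).
\]
At time $t_0$, we have $|a_j|^2\le2b$ and $|k_j|\le2n$ for $j\ge1$, while $k_0=0$. Hence
\[
\|w(t_0)\|_2\lesssim\cV^{1/2},\qquad\|w(t_0)\|_{\dot H^s}\lesssim b^{1/2}n^s\cV^{1/2}.
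\]
At time $t_1$, Lemma~\ref{transfer} gives $|a_1|^2\ge nb/2$ on $|X|\le1$, where $\chi=1$. Also $k_1\sim n^{1/2}$, and $|k_j-k_1|\ge1$ for $j\ne1$. Restricting to the frequencies $|\xi-k_1\mathbf e_1|\le\frac12$ and using \eqref{close}, we get
\[
\|w(t_1)\|_{\dot H^s}\gtrsim b^{1/2}n^{\frac{1+s}2}\cV^{1/2}.
\]

Now set $\lambda:=b^{-1/(2s)}$, $w_\lambda(t,x):=\lambda^{2/p}w(t_0+\lambda^2t,\lambda x)$ and $T:=(t_1-t_0)/\lambda^2$. Then
\[
\|w_\lambda(0)\|_{H^s}\lesssim\lambda^{-s_c}n^s\cV^{1/2},\qquad\|w_\lambda(T)\|_{H^s}\gtrsim\lambda^{-s_c}n^{\frac{1+s}2}\cV^{1/2}.
\]
The ratio of the two norms is $\gtrsim n^{(1-s)/2}$, which exceeds $\Lambda_1$ if $n$ is chosen large at the outset. Since $\cV\to0$, the initial norm is at most $\delta_1$ for small $\eps$. This proves Proposition~\ref{inflation}, and with it Theorem~\ref{unstable}. \qed

\end{document}
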